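\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clS}{\mathcal S}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loewner chains by compactness]{Loewner chains in the unit disk by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Contreras, D\'{\i}az-Madrigal and Gumenyuk that evolution families and Loewner chains of order $d\in[1,+\infty]$ in the unit disk correspond to each other, one-to-one up to a conformal map of the range. The proof uses neither the Loewner differential equation nor the uniformization theorem. Regularity in time is reduced to the motion of two points, and the chain is obtained from the compactness of the class $\clS$.
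\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical correspondence}

The method created by Loewner \cite{Loewner} and developed by Kufarev \cite{Kufarev} and Pommerenke \cite{Pom65} deals with univalent functions $f_t(z)=e^tz+\cdots$ in the unit disk $\D$ whose images increase with $t$. Such a chain determines the self-maps $\vp_{s,t}=f_t^{-1}\circ f_s$, and it is recovered from them as $f_s=\lim_{t\to+\infty}e^t\vp_{s,t}$; see \cite[Chapter 6]{Pom}. This formula relies on the common fixed point at the origin.

\subsection{General evolution families and Loewner chains}

The next two notions involve no fixed point. The first is due to Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCM1}, the second to Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{CDG}. Throughout, $d\in[1,+\infty]$, and univalent means holomorphic and injective. We write $\D_r=\{z:|z|<r\}$, so that $\D_\infty=\C$, and $\clS$ is the class of univalent $h:\D\to\C$ with $h(0)=0$ and $h'(0)=1$.

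\begin{definition}
Holomorphic maps $\vp_{s,t}:\D\to\D$, $0\le s\le t<+\infty$, form an \emph{evolution family of order $d$} if
\begin{enumerate}
\item[EF1.] $\vp_{s,s}=\id$;
\item[EF2.] $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ whenever $s\le u\le t$;
\item[EF3.] given $z\in\D$ and $T>0$, some non-negative $k\in L^d[0,T]$ satisfies
\[
|\vp_{s,t}(z)-\vp_{s,u}(z)|\le\int_u^tk(\xi)\,d\xi,\qquad 0\le s\le u\le t\le T.
\]
\end{enumerate}
\end{definition}

\begin{definition}
Maps $f_t:\D\to\C$, $t\ge0$, form a \emph{Loewner chain of order $d$} if
\begin{enumerate}
\item[LC1.] every $f_t$ is univalent;
\item[LC2.] $f_s(\D)\subset f_t(\D)$ whenever $s\le t$;
\item[LC3.] given a compact $K\subset\D$ and $T>0$, some non-negative $k\in L^d[0,T]$ satisfies
\[
|f_t(z)-f_s(z)|\le\int_s^tk(\xi)\,d\xi,\qquad z\in K,\quad 0\le s\le t\le T.
\]
\end{enumerate}
The \emph{range} of the chain is $\bigcup_{t\ge0}f_t(\D)$. The chain is \emph{normalized} if $f_0\in\clS$. It is \emph{standard} if it is normalized and its range is $\D_R$ for some $R\in(0,+\infty]$. It is \emph{associated with} $(\vp_{s,t})$ if
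\begin{equation}\label{assoc}
f_t\circ\vp_{s,t}=f_s,\qquad 0\le s\le t.
\end{equation}
\end{definition}

\subsection{Main results}

We give a new proof of the three main theorems of \cite{CDG} (Theorems 1.3, 1.6 and 1.7 there).

\begin{theorem}\label{T1}
If $(f_t)$ is a Loewner chain of order $d$, then $(f_t^{-1}\circ f_s)$ is an evolution family of order $d$. Conversely, every evolution family of order $d$ has an associated Loewner chain of order $d$.
\end{theorem}

\begin{theorem}\label{T2}
Every evolution family $(\vp_{s,t})$ has exactly one associated standard Loewner chain $(f_t)$. The limit
\[
\beta(z):=\lim_{t\to+\infty}\frac{|\vp_{0,t}'(z)|}{1-|\vp_{0,t}(z)|^2}
\]
exists for all $z\in\D$, and the following are equivalent:
\begin{itemize}
\item[(i)] no other normalized Loewner chain is associated with $(\vp_{s,t})$;
\item[(ii)] $\beta$ vanishes identically;
\item[(iii)] $\beta$ vanishes at some point;
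\item[(iv)] the range of $(f_t)$ is $\C$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
If these conditions fail, then the range of $(f_t)$ is $\D_{1/\beta(0)}$, and the normalized Loewner chains associated with $(\vp_{s,t})$ are exactly the families
\[
g_t=h\big(\beta(0)f_t\big)/\beta(0),\qquad h\in\clS.
\]
\end{theorem}

\begin{remark}
The ``Euclidean disk'' in \cite[Theorem 1.6]{CDG} must be understood as centered at the origin, as it is in \cite[Definition 3.5]{CDG} and above. Indeed, if $\vp_{s,t}\equiv\id$, then for each $|c|<1$ the chain $g_t(z)=z/(1-cz)$ is associated and normalized, and its range is a disk.
\end{remark}

We know of two earlier proofs. The one in \cite{CDG} starts from the theorem of \cite{BCM1} that an evolution family is the flow of a Herglotz vector field, and from the Berkson--Porta form of that field. It conjugates the family to one fixing the origin, and proves the convergence of a scaling limit by estimating along the differential equation. The other direction takes four steps, based on contour integrals for $f_t^{-1}$.

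The second proof, by Arosio, Bracci, Hamada and Kohr \cite{ABHK}, is more conceptual and applies to complete hyperbolic manifolds. It builds the chain in an abstract direct limit, so for the disk it needs the uniformization theorem to return to the plane. The other direction rests on a kernel convergence theorem. Moreover, \cite{ABHK} assumes EF3 uniformly on compact sets, and the passage from the pointwise condition has to be supplied separately (in \cite{CDG} it comes from the differential equation).

The proof below needs none of these tools and quotes no result of Loewner theory. It rests on two observations. First, $\vp-\id$ is bounded linearly by its values at $0$ and $1/2$, for every holomorphic self-map $\vp$ of $\D$. This one inequality yields the univalence of $\vp_{s,t}$ and transfers the $L^d$ bounds in both directions. Second, there is no need to prove that a scaling limit exists, because a subsequential limit already solves \eqref{assoc}.

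Besides first-course complex analysis, including the Schwarz--Pick lemma and the Riemann mapping theorem, we use only Koebe's theorem that $\clS$ is compact under locally uniform convergence \cite[Chapter 1]{Pom}. After composition with an automorphism of $\D$ and multiplication by a constant, it reads as follows.
\begin{itemize}
\item[(K)] \emph{Fix $a\in\D$ and $b\in\C\setminus\{0\}$. Every sequence of univalent functions $F_n:\D\to\C$ with $F_n(a)=0$ and $F_n'(a)=b$ has a subsequence converging locally uniformly to a univalent function.}
\end{itemize}
Most of the individual steps have precedents, which are credited where they occur. The contribution of this note is the short route through them.

Section~\ref{sec2} contains the inequality and its consequences for evolution families. In Section~\ref{sec3}, Theorems~\ref{LCtoEF} and~\ref{exist} give Theorem~\ref{T1}, and Theorems~\ref{T2} and~\ref{T3} are proved at the end.

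\section{Evolution families and a two-point inequality}\label{sec2}

For a holomorphic map $\vp:\D\to\D$, put
\[
\delta(\vp):=|\vp(0)|+|\vp(\tfrac12)-\tfrac12|.
\]
The next lemma is a Euclidean counterpart of an inequality of Christodoulou and Short \cite[Theorem 1.1]{CS}. Its proof borrows an idea from semigroup theory: $\vp-\id$ is an infinitesimal generator, and \eqref{rep} is the representation of generators from \cite{AERS}; see also \cite{Shoikhet}. We verify what is needed directly.

\begin{lemma}\label{two}
Every holomorphic map $\vp:\D\to\D$ satisfies
\[
|\vp(z)-z|\le\frac{15\,\delta(\vp)}{1-|z|},\qquad z\in\D.
\]
\end{lemma}

\begin{proof}
Let $a=\vp(0)$ and $\delta=\delta(\vp)$. Define a holomorphic function $q$ in $\D$ by
\begin{equation}\label{rep}
\vp(z)-z=a-\bar az^2-zq(z).
\end{equation}
On the circle $|z|=r$ we have
\[
\Re q(z)=1-\Re\frac{\vp(z)}{z}+\Big(\frac1{r^2}-1\Big)\Re(\bar az)\ge 2-\frac1r-\frac1{r^2}.
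\]
The right side tends to $0$ as $r\to1$, so $\Re q\ge0$ by the minimum principle. The Schwarz lemma for maps into the right half-plane, applied to $q+\epsilon$ with $\epsilon\downarrow0$, gives $|q(z)-q(0)|\le|z|\,|q(z)+\overline{q(0)}|$. Hence each of the numbers $|q(z)|$, $|q(0)|$ is at most $(1+|z|)/(1-|z|)$ times the other.

Taking $z=\frac12$ in \eqref{rep}, we get $|q(\frac12)|\le\frac52\delta$. Therefore $|q(0)|\le\frac{15}2\delta$, and $|q(z)|\le15\delta/(1-|z|)$. By \eqref{rep} again,
\[
|\vp(z)-z|\le2\delta+\frac{15\delta|z|}{1-|z|}\le\frac{15\delta}{1-|z|}.\qedhere
\]
\end{proof}

Assertions (1) and (2) below were first proved in \cite{BCM1}. We get them by subdividing the time interval, a device that goes back to \cite{Pom65} and is used for the same purposes in \cite{HHY}. For related regularity criteria see \cite[Proposition 2.10]{CDG} and \cite{CDG2}.

\begin{proposition}\label{EF}
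For holomorphic self-maps $\vp_{s,t}$ of $\D$ satisfying EF1 and EF2, condition EF3 is equivalent to the following one.
\begin{itemize}
\item[$(*)$] Given $T>0$, some non-negative $k\in L^d[0,T]$ satisfies
\[
\delta(\vp_{s,t})\le\int_s^tk(\xi)\,d\xi,\qquad 0\le s\le t\le T.
\]
\end{itemize}
If these conditions hold, then:
\begin{enumerate}
\item given $T>0$ and $r\in(0,1)$, there is $\rho\in[r,1)$ such that $|\vp_{s,t}(z)|\le\rho$ for $|z|\le r$ and $0\le s\le t\le T$;
\item every $\vp_{s,t}$ is univalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition EF3 with $u=s$ and $z=0,\frac12$ gives $(*)$. Now assume $(*)$, fix $T$ and $r$, and let all times lie in $[0,T]$. By Lemma~\ref{two},
\begin{equation}\label{key}
|\vp_{s,t}(z)-z|\le\frac{15}{1-|z|}\int_s^tk(\xi)\,d\xi,\qquad z\in\D.
\end{equation}
Since $k\in L^1[0,T]$, the integral tends to $0$ uniformly as $t-s\to0$.

\emph{Proof of (1).} Choose an integer $N\ge1$ such that $|\vp_{u,v}(0)|\le\frac12$ whenever $0\le v-u\le T/N$. For these maps the Schwarz--Pick lemma gives $|\vp_{u,v}(z)|\le(1+2|z|)/(2+|z|)$, and so
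\[
1-|\vp_{u,v}(z)|\ge\tfrac13(1-|z|).
\]
Every $\vp_{s,t}$ is a composition of $N$ such maps. Thus (1) holds with $\rho=1-3^{-N}(1-r)$.

\emph{Proof of EF3.} Let $|z|\le r$ and $w=\vp_{s,u}(z)$. By (1) and \eqref{key},
\[
|\vp_{s,t}(z)-\vp_{s,u}(z)|=|\vp_{u,t}(w)-w|\le\frac{15}{1-\rho}\int_u^tk(\xi)\,d\xi.
\]

\emph{Proof of (2).} By \eqref{key} and the Cauchy estimates, there is $\eta>0$ such that $|\vp_{u,v}'-1|\le\frac12$ on $\overline{\D_\rho}$ whenever $0\le v-u\le\eta$. Each such $\vp_{u,v}$ is injective on this convex set. Divide $[s,t]$ by points $s=t_0\le\dots\le t_m=t$ into steps of length at most $\eta$, and take $z\ne w$ in $\D_r$. The points $\vp_{s,t_j}(z)$ and $\vp_{s,t_j}(w)$ lie in $\overline{\D_\rho}$ by (1), so they are distinct by induction on $j$. Hence $\vp_{s,t}$ is injective on $\D_r$, and $r$ and $T$ were arbitrary.
\end{proof}

\section{Loewner chains and their evolution families}\label{sec3}

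We begin with the passage from a chain to an evolution family. By Proposition~\ref{EF}, only two points have to be examined.

\begin{theorem}\label{LCtoEF}
If $(f_t)$ is a Loewner chain of order $d$, then the maps $\vp_{s,t}=f_t^{-1}\circ f_s$ form an evolution family of order $d$.
\end{theorem}

\begin{proof}
By LC1 and LC2 these are holomorphic self-maps of $\D$ satisfying EF1 and EF2. Fix $T>0$ and $z\in\{0,\frac12\}$. The map $(t,\zeta)\mapsto f_t(\zeta)$ is continuous by LC3, so LC1 gives
\[
\epsilon:=\min\big\{|f_t(\zeta)-f_t(z)|:0\le t\le T,\ |\zeta|=\tfrac34\big\}>0.
\]
Let $t\le T$. The open disk of radius $\epsilon$ about $f_t(z)$ meets $f_t(\D_{3/4})$ but not its boundary, and is therefore contained in it. It follows that
\[
|f_t^{-1}(w)-z|\le\frac2\epsilon\,|w-f_t(z)|,\qquad w\in f_t(\D).
\]
Indeed, the left side is always less than $2$, so the inequality is trivial outside that disk and is the Schwarz lemma inside it. With $w=f_s(z)$ we obtain
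\[
|\vp_{s,t}(z)-z|\le\frac2\epsilon\,|f_s(z)-f_t(z)|,\qquad 0\le s\le t\le T.
\]
Thus LC3 implies $(*)$, and hence EF3.
\end{proof}

In the other direction, regularity follows from the functional equation. The statement and the idea of its proof are those of \cite[Lemma 3.2]{CDG}.

\begin{lemma}\label{reg}
Let $(\vp_{s,t})$ be an evolution family of order $d$. Univalent functions $f_t:\D\to\C$ satisfying \eqref{assoc} form a Loewner chain of order $d$.
\end{lemma}

\begin{proof}
Only LC3 needs proof. Fix $T>0$ and $r\in(0,1)$, and take $k$ and $\rho$ from Proposition~\ref{EF}. By part (1) of that proposition, the functions $f_t=f_T\circ\vp_{t,T}$, $t\le T$, are uniformly bounded on every compact subset of $\D$. Their derivatives therefore have a common bound $M$ on $\overline{\D_\rho}$. For $|z|\le r$ and $s\le t\le T$, inequality \eqref{key} gives
\[
|f_s(z)-f_t(z)|=|f_t(\vp_{s,t}(z))-f_t(z)|\le\frac{15M}{1-r}\int_s^tk(\xi)\,d\xi.\qedhere
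\]
\end{proof}

We now construct the chain. The method is Koebe's normal-families argument for an increasing union of disks, familiar as the last step in some proofs of the uniformization theorem. The hard part of those proofs is to produce the univalent maps, and here they are given to us as the $\vp_{s,n}$.

\begin{theorem}\label{exist}
Every evolution family $(\vp_{s,t})$ of order $d$ has an associated standard Loewner chain of order $d$.
\end{theorem}

\begin{proof}
Put $a_t=\vp_{0,t}(0)$ and $b_t=\vp_{0,t}'(0)$. By Proposition~\ref{EF}(2), $b_t\ne0$ and the functions
\[
F_{s,n}:=\frac{\vp_{s,n}-a_n}{b_n},\qquad n\in\mathbb N,\quad 0\le s\le n,
\]
are univalent. By EF2 and the chain rule, for $s\le t\le n$,
\begin{equation}\label{F}
F_{t,n}\circ\vp_{s,t}=F_{s,n},\qquad F_{s,n}(a_s)=0,\qquad F_{s,n}'(a_s)=1/b_s.
\end{equation}
The last two values do not depend on $n$. So (K) and a diagonal argument give a sequence $n_j\to\infty$ along which $F_{m,n_j}$ converges locally uniformly to a univalent function, for every integer $m\ge0$. Any real $s\ge0$ satisfies $F_{s,n_j}=F_{m,n_j}\circ\vp_{s,m}$ for an integer $m\ge s$ and all large $j$. Hence $F_{s,n_j}$ also converges locally uniformly to a univalent function, which we call $f_s$.

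Passing to the limit in \eqref{F}, we get \eqref{assoc} and $f_0\in\clS$. By Lemma~\ref{reg}, $(f_t)$ is an associated normalized Loewner chain of order $d$. This already completes the proof of Theorem~\ref{T1}.

The range $\Omega$ of $(f_t)$ is a simply connected plane domain, since every loop in it lies in some $f_t(\D)$. If $\Omega=\C$, the chain is standard. Otherwise the Riemann mapping theorem gives a conformal map $\Phi$ of $\Omega$ onto some $\D_R$ with $\Phi(0)=0$ and $\Phi'(0)=1$. By Lemma~\ref{reg}, $(\Phi\circ f_t)$ is the required chain.
\end{proof}

Next we compute $\beta$. For $w\in\D_r$ put $\lambda_r(w)=r/(r^2-|w|^2)$, and let $\lambda_\infty=0$. The following identity is the one-dimensional case of a formula for the Kobayashi metric in \cite{ABHK}.

\begin{proposition}\label{beta}
If $(f_t)$ is a standard Loewner chain with range $\D_R$, associated with $(\vp_{s,t})$, then the limit $\beta(z)$ exists and
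\[
\beta(z)=\lambda_R(f_0(z))\,|f_0'(z)|,\qquad z\in\D.
\]
\end{proposition}

\begin{proof}
Put $w=f_0(z)$ and take $r\in(|w|,R)$. By compactness, $\overline{\D_r}\subset f_t(\D)$ for all large $t$. For such $t$ let $\zeta=\vp_{0,t}(z)$, so that $f_t(\zeta)=w$. The Schwarz--Pick lemma for $f_t:\D\to\D_R$ and for $f_t^{-1}:\D_r\to\D$ gives
\[
\lambda_R(w)\le\frac1{(1-|\zeta|^2)\,|f_t'(\zeta)|}\le\lambda_r(w),
\]
the first inequality being trivial if $R=\infty$. Multiplying by $|f_0'(z)|=|f_t'(\zeta)|\,|\vp_{0,t}'(z)|$, we get
\[
\lambda_R(w)|f_0'(z)|\le\frac{|\vp_{0,t}'(z)|}{1-|\vp_{0,t}(z)|^2}\le\lambda_r(w)|f_0'(z)|.
\]
Now let $t\to+\infty$ and then $r\to R$.
\end{proof}

It remains to compare two associated chains, which we do by gluing, as in \cite[Theorem 3.6]{CDG}.

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
Let $(f_t)$ be the standard chain of Theorem~\ref{exist}, with range $\D_R$. Since $f_0'$ has no zeros, Proposition~\ref{beta} shows that each of (ii), (iii), (iv) is equivalent to $R=\infty$. It also gives $\beta(0)=1/R$.

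Let $(g_t)$ be any associated normalized chain. For $s\le t$ we have $g_t\circ f_t^{-1}\circ f_s=g_t\circ\vp_{s,t}=g_s$, so $g_t\circ f_t^{-1}$ extends $g_s\circ f_s^{-1}$. These univalent maps on increasing domains define one univalent map $H:\D_R\to\C$ with
\[
H(0)=0,\qquad H'(0)=1,\qquad g_t=H\circ f_t\quad(t\ge0).
\]
Conversely, by Lemma~\ref{reg}, every univalent $H$ on $\D_R$ with $H(0)=0$ and $H'(0)=1$ gives an associated normalized chain $(H\circ f_t)$. Different maps $H$ give different chains, because the sets $f_t(\D)$ cover $\D_R$.

If $R=\infty$, then $H$ is entire and univalent, hence affine, hence the identity. So $(f_t)$ is the only associated normalized chain.

If $R<\infty$, the admissible maps are $H(w)=Rh(w/R)$ with $h\in\clS$. This proves Theorem~\ref{T3} and shows that (i) fails. Finally, suppose that $(H\circ f_t)$ is standard, that is, $H(\D_R)=\D_{R'}$. Then $R'<\infty$ by Liouville's theorem for $H^{-1}$, and $H$ is linear by the Schwarz lemma. As $H'(0)=1$, it is the identity. So the standard chain is unique in this case too.
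\end{proof}

\end{document}
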